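# Estimation of Disease Prevalence from Serology Tests: An Exact Approach with Near-Optimal Power

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a confidence set for disease prevalence when the true and false positive rates of the antibody test are known only through validation samples. Toulis (2020) gave a joint confidence set with coverage at least $1-\alpha$, whose projection on prevalence is conservative. Our set is given by an explicit formula and one uniform random number, and it covers prevalence with probability **exactly** $1-\alpha$ at all sample sizes and parameter values. It needs no grid and no maximization over nuisance parameters, and exchangeability replaces independence. Under independence, its one-sided tests have power within $C_\alpha b^2/V$ of that of every valid test, including tests tailored to the true parameter. The explicit ratio $b^2/V$ has order $1/N$ in regular designs. We show that no procedure improves this order uniformly. The coverage and power guarantees extend to prevalence in the general population.

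## 1 Introduction

A serology study counts positive antibody tests in order to learn how many people have been infected. For a rare disease this count is hard to interpret, because false positives can be as numerous as true ones. The Santa Clara study of April 2020 is a well-known example. It found 50 positives among 3330 participants, while its false positive rate was estimated from 2 positives among 401 known negatives. With such counts, normal and bootstrap intervals undercover (DiCiccio et al., 2022).

Toulis (2020, Theorems 1 and 2) gave a finite-sample solution. He tests every triple of false positive rate, true positive rate and prevalence on a grid, and shows that the retained triples cover the truth with probability at least $1-\alpha$. Inference on prevalence is then by projection, and he leaves sharper marginal inference as an open direction.

Cai et al. (2020) and DiCiccio et al. (2022) treat population prevalence by maximizing p-values over a confidence region for the nuisance parameters, following Berger and Boos (1994). Bayer et al. (2023) combine beta confidence distributions and assess coverage by simulation. For a related Poisson model, Wang and Liu (2026) maximize over a latent sufficient statistic and obtain valid limits that are efficient to first order. The coverage guarantees in this literature are inequalities. As far as we know, no finite-sample bound on the resulting loss of power is available.

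In this paper we prove three results.

1. There is an explicit randomized confidence set for prevalence with coverage exactly $1-\alpha$ (Theorem 1).
2. Its one-sided tests fall short of the best valid test by at most $C_\alpha b^2/V$, at every parameter value and for all validation samples of size at least two (Theorem 2). Here $V$ is the variance of the natural test statistic, and $b$ bounds the effect of one observation on it.
3. A uniformly most accurate confidence bound does not exist in general, and the order $b^2/V$ cannot be improved uniformly (Theorem 3).

The key idea is to leave one person out of each validation sample. That person is exchangeable with the participants of the same infection status, whoever they are. This produces many statistics with mean zero, and we find one that turns the constant $\alpha$ into a powerful test. Our choice adapts a one-sample construction of Zhu and Duchi (2026), as explained in Section 3.4.

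Section 2 sets up the problem, and Section 3 contains the method and the theorems. Section 4 draws consequences for the width of the set. Section 5 covers computation and population prevalence.

## 2 Problem Setup

The main study has $N\ge1$ participants, of whom an unknown number $K$ have been infected. The estimand is $\pi=K/N$. The validation study has $n_1\ge1$ known negatives and $n_2\ge1$ known positives, whom we call *controls*. We observe the numbers $X_1,X_2$ of positive tests among the two sets of controls, and the number $S$ of positive tests in the main study.

In the model of Toulis (2020), results are independent, with false positive rate $p$ and true positive rate $q$:
$$
X_1\sim\mathrm{Bin}(n_1,p),\qquad X_2\sim\mathrm{Bin}(n_2,q),\qquad S\sim \mathrm{Bin}(N-K,p)+\mathrm{Bin}(K,q). \tag{1}
$$
The parameter $\theta=(p,q,K)$ ranges over $[0,1]^2\times\{0,\dots,N\}$. A *level-$\alpha$ test of $k$* is a rejection probability $\psi(X_1,X_2,S)\in[0,1]$ such that $E_{(p,q,k)}\psi\le\alpha$ for all $p,q$.

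For coverage we need less than (1), and we can allow $J$ groups. Group $j$ has $n_j\ge1$ controls and $m_j\ge0$ members in the main study. Put $M_j=n_j+m_j$, $N=\sum m_j$ and $M=\sum M_j$. We assume:

> **(E)** The joint law of all test results is invariant under permutations of individuals within each group.

Model (1) satisfies (E) with $J=2$ and $m=(N-K,K)$. So does a model in which $(p,q)$ is a random effect shared by all tests.

We write $|x|=\sum x_j$, $(a)_i=a(a-1)\cdots(a-i+1)$ and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 3 Method

### 3.1 Illustrative example

Suppose that $n_1=n_2=1$ and that we wish to test $K=k$. Let
$$T=X_1+X_2+S,\qquad D=S-(N-k)X_1-kX_2 .$$
Swapping a control with a participant of the same status does not change $T$. Hence $E(D\mid T)=0$ when $K=k$. Also $-(N+2-T)\le D\le T$. It follows that
$$
\varphi=\alpha+D\,\min\Big\{\frac{1-\alpha}{T},\ \frac{\alpha}{N+2-T}\Big\}
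$$
lies in $[0,1]$ and has mean exactly $\alpha$ under the null hypothesis, whatever $p$ and $q$ are.

With more controls, we replace $1/T$ and $1/(N+2-T)$ by functions that also use the remaining controls. The main difficulty is to keep $\varphi$ in $[0,1]$.

### 3.2 Theoretical details

Fix the group sizes. For integers $0\le y_j\le n_j-1$, define
$$
H_j(v;y_j)=\sum_{i=0}^{y_j}\binom{M_j}{i}\frac{(y_j)_i}{(n_j-1)_i}\,v^i,\qquad
A(y,t)=\int_0^\infty (1+v)^{-t-1}\prod_j H_j(v;y_j)\,dv ,
$$
and let $\bar A(y,t)=A(n-\mathbf 1-y,\,M-t)$. Then $A$ is finite exactly when $t>|y|$, and $\bar A$ is finite exactly when $t<|y|+N+J$. At least one of these conditions always holds, so
$$\lambda_\alpha=\min\{(1-\alpha)A,\ \alpha\bar A\},\qquad 0<\alpha<1,$$
is finite. Set $\lambda_0=\lambda_1=0$.

Given data $(x,s)$, let $\xi_j\sim\mathrm{Bernoulli}(x_j/n_j)$ be independent, and write $\mathbb E$ for the average over $\xi$. Our test is
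$$
\varphi_\alpha(x,s)=\alpha+\mathbb E\big[(s-m\cdot\xi)\,\lambda_\alpha(x-\xi,\ s+|x|)\big]. \tag{2}
$$
Interchanging positive and negative results gives the symmetry
$$
\varphi_\alpha(n-x,N-s)=1-\varphi_{1-\alpha}(x,s). \tag{3}
$$

Formula (2) makes sense for real $s\in[0,N]$ and is continuous in $s$. Indeed, $A$ becomes infinite only at $s=0$, $\xi=\mathbf 0$, where the coefficient $s-m\cdot\xi$ vanishes and $\lambda_\alpha\le\bar A$ stays bounded. The endpoint $s=N$ follows from (3).

For $0<s<N$ we use the abbreviations
$$t=s+|x|,\qquad d=s-m\cdot\xi,\qquad a=A(x-\xi,t),\qquad \bar a=\bar A(x-\xi,t),\qquad G_j(v)=\mathbb E H_j(v;x_j-\xi_j).$$

**Lemma 1.** *For $0<s<N$ we have $\mathbb E[da]=1-R$, where*
$$
R=\sum_{j:\,x_j=n_j}\int_0^\infty n_j\binom{M_j}{n_j}v^{n_j-1}(1+v)^{-t-1}\prod_{l\ne j}G_l(v)\,dv\ \ge 0 .
$$
*In particular $\mathbb E[da]\le1$ and, by symmetry, $\mathbb E[d\bar a]\ge-1$.*

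*Proof.* Consider one group and drop its index. Let $c_i=(x)_i/(n)_i$, the probability that $i$ controls drawn without replacement are all positive. For $i<n$,
$$
\frac{\mathbb E(x-\xi)_i}{(n-1)_i}=c_i,\qquad \frac{\mathbb E[\xi(x-\xi)_i]}{(n-1)_i}=c_{i+1},\qquad (x-i)c_i=(n-i)c_{i+1}.
$$
Thus $G=\sum_{i<n}\binom Mi c_iv^i$, and
$$
\mathbb E[(x+m\xi)H]=\sum_{i<n}\binom Mi\{ic_i+(M-i)c_{i+1}\}v^i=(1+v)G'+n\binom Mn v^{n-1}1\{x=n\}.
$$
Now write $d=t-\sum_j(x_j+m_j\xi_j)$ and use the independence of the $\xi_j$. This gives
$$
\mathbb E[da]=-\int_0^\infty\frac{d}{dv}\Big\{(1+v)^{-t}\prod_jG_j(v)\Big\}\,dv-R .
$$
The product equals 1 at $v=0$ and has degree at most $|x|<t$. Hence the first term is 1. ∎

**Lemma 2.** *For all data, $\alpha\mapsto\varphi_\alpha(x,s)$ is a continuous distribution function on $[0,1]$.*

*Proof.* The map is continuous and piecewise linear, with $\varphi_0=0$ and $\varphi_1=1$. We show that it is nondecreasing. By continuity in $s$, we may take $0<s<N$.

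Let $\nu$ and $\bar\nu$ be the laws obtained by reweighting the law of $\xi$ in proportion to $a$ and to $\bar a$. We claim that both are *associated*, meaning that any two increasing functions of $\xi$ have nonnegative covariance.

The integral defining $A$ represents $\nu$ as a mixture over $v$ of product laws. Given $v$, and for $0<x_j<n_j$, the odds of $\xi_j=1$ are proportional to
$$
\frac{H_j(v;x_j-1)}{H_j(v;x_j)}=1-\frac{E_vI}{x_j},
$$
where $I$ has probabilities proportional to the terms of $H_j(v;x_j)$. The mean $E_vI$ increases with $v$, so these odds decrease with $v$.

Two increasing functions of $\xi$ have nonnegative covariance given $v$, because independent variables are associated (Esary et al., 1967). Their conditional means both decrease with $v$, and so also have nonnegative covariance. This proves the claim for $\nu$. The same argument applied to $\mathbf 1-\xi$ proves it for $\bar\nu$.

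Each $H_j(v;y)$ increases with $y$. Hence $a$ decreases in $\xi$, $\bar a$ increases in $\xi$, and $\mathcal E=\{(1-\alpha)a<\alpha\bar a\}$ is an increasing event. Since $d$ decreases in $\xi$, association and Lemma 1 give
$$
\mathbb E[da1_{\mathcal E}]\le\mathbb E[da]\,\nu(\mathcal E)\le\nu(\mathcal E),\qquad
\mathbb E[d\bar a1_{\mathcal E^c}]\ge\mathbb E[d\bar a]\,\bar\nu(\mathcal E^c)\ge-\bar\nu(\mathcal E^c).
$$
Therefore, except at finitely many $\alpha$,
$$
\partial_\alpha\varphi_\alpha=1-\mathbb E[da1_{\mathcal E}]+\mathbb E[d\bar a1_{\mathcal E^c}]\ \ge\ \bar\nu(\mathcal E)-\nu(\mathcal E)\ \ge\ 0.
$$
The last inequality holds because $\mathcal E$ is an upper level set of the likelihood ratio $\bar\nu/\nu$. ∎

For the prevalence problem, let $\varphi_{k,\alpha}$ and $\lambda_{k,\alpha}$ denote these functions with $m=(N-k,k)$. Draw $U$ uniformly from $(0,1)$, independently of the data, and define
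$$
\widehat{\mathcal K}=\{k:\ \varphi_{k,\alpha/2}(X,S)<U\le\varphi_{k,1-\alpha/2}(X,S)\}. \tag{4}
$$

**Theorem 1 (Exact coverage).** *Under (E), $E\varphi_\alpha(X,S)=\alpha$ for every $\alpha\in[0,1]$. In the prevalence problem, therefore,*
$$P(K\in\widehat{\mathcal K})=1-\alpha .$$
*Under (1) we also have, for every $k$,*
$$
E_\theta\varphi_{k,\alpha}=\alpha+(K-k)(q-p)\,E_\theta\lambda_{k,\alpha}(X',|X'|+S+1), \tag{5}
$$
*where $X'$ counts the positive controls after one control is removed from each group. Thus the test is unbiased against all alternatives with $(K-k)(q-p)>0$.*

*Proof.* Let $\xi_j^*$ be the result of the first control in group $j$. Put $X'=X-\xi^*$ and $T=S+|X|$. Swapping this control with a main-study member of group $j$ preserves the joint law and leaves $(X',T)$ unchanged. Summing over the main-study members gives
$$
E\big[F(X',T)(S-m\cdot\xi^*)\big]=0\quad\text{for every function }F. \tag{6}
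$$
By (E), the conditional law of $\xi^*$ given $(X,S)$ is the law of $\xi$ in (2). Taking $F=\lambda_\alpha$ proves that $E\varphi_\alpha=\alpha$. By Lemma 2, the coverage probability is
$$E(\varphi_{K,1-\alpha/2}-\varphi_{K,\alpha/2})=1-\alpha.$$

For (5), apply (6) with the true sizes $(N-K,K)$ and with $F=\lambda_{k,\alpha}$. This leaves
$$E_\theta\varphi_{k,\alpha}-\alpha=(K-k)\,E_\theta[\lambda_{k,\alpha}(X',T)(\xi_2^*-\xi_1^*)].$$
Only $\xi^*=(0,1)$ and $\xi^*=(1,0)$ contribute, and in both cases $T=|X'|+S+1$. Finally, $\xi^*$ is independent of $(X',S)$, and $q(1-p)-p(1-q)=q-p$. ∎

Exact size does not by itself imply good power. To study power, write $\hat p_j=x_j/n_j$ and
$$
D=s-\sum_jm_j\hat p_j,\qquad \hat V=\sum_j\frac{M_jm_j}{n_j}\hat p_j(1-\hat p_j),\qquad b=\max_j\frac{M_j}{n_j}.
$$
The next result, proved in Appendix A, says that (2) differs from the normal test based on $D/\sqrt{\hat V}$ mainly within a bounded number of observations of that test's boundary.

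**Proposition 1.** *Let $0<\alpha<1$ and let all $n_j\ge2$. There is $C=C(\alpha,J)$ such that, for all data,*
$$
D\ge z_\alpha\sqrt{\hat V}+Cb\ \Longrightarrow\ 1-\varphi_\alpha\le \frac{Cb^2}{D^2+\hat V},
$$
$$
D\le z_\alpha\sqrt{\hat V}-Cb\ \Longrightarrow\ \varphi_\alpha\le \frac{Cb^2}{D^2+\hat V}.
$$
*Both right-hand bounds can be replaced by zero if $0<x_j<n_j$ for all $j$.*

When we test $k$ under (1), the statistic $D$ has mean $\Delta=(K-k)(q-p)$, and
$$
b=1+\max\Big\{\frac{N-k}{n_1},\frac k{n_2}\Big\},
$$
$$
V:=\mathrm{Var}_\theta D=\Big\{N-K+\frac{(N-k)^2}{n_1}\Big\}p(1-p)+\Big\{K+\frac{k^2}{n_2}\Big\}q(1-q).
$$

**Theorem 2 (Near-optimal power).** *For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ with the following property. For all $n_1,n_2\ge2$, all $N$ and $k$, every $\theta$ with $\Delta\ge0$, and every level-$\alpha$ test $\psi$ of $k$,*
$$
E_\theta\psi\ \le\ E_\theta\varphi_{k,\alpha}+C_\alpha\,\frac{b^2}{V}. \tag{7}
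$$
*For $\Delta\le0$, the same holds with $1-\varphi_{k,1-\alpha}$ in place of $\varphi_{k,\alpha}$.*

The competitor $\psi$ may be chosen with knowledge of $\theta$. It need not be monotone, unbiased, or valid outside model (1).

*Proof.* By (3), it suffices to treat $\Delta\ge0$. All constants depend only on $\alpha$. Write $\varphi=\varphi_{k,\alpha}$, $z=z_\alpha$, $P=P_\theta$, $(p_1,p_2)=(p,q)$ and
$$\epsilon=b/\sqrt V,\qquad \tau=\Delta/\sqrt V,\qquad \Lambda=\epsilon^{-1/4}.$$
We may assume that $\epsilon$ is smaller than a suitable constant, since otherwise (7) is trivial.

Let $\mu$ and $\sigma^2$ be the mean and variance of $S$. Put
$$Z_j=m_j(\hat p_j-p_j)/\sqrt V,\qquad W=(D-\Delta)/\sqrt V.$$
The sum $\sum m_jp_j(1-p_j)$ differs from $\sigma^2$ by at most $\Delta$. Consequently
$$
V\le b(\sigma^2+\Delta),\qquad \Big|\sqrt{\hat V/V}-1\Big|\le\epsilon\,(|Z_1|+|Z_2|+\tau). \tag{8}
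$$
We will use the following consequence of $e^y\le1+y+y^2$ for $|y|\le1$. If $Y$ is a sum of independent centered terms bounded by 1, and $\mathrm{Var}\,Y\le2$, then
$$Ee^{\pm Y}\le e^2. \tag{9}$$

*Distant alternatives, $\tau>\Lambda$.* By (9), the event $|Z_1|+|Z_2|+|W|\le\Lambda/2$ fails with probability at most $C\epsilon^2$. On this event $D/\sqrt V\ge\tau/2$ and $\sqrt{\hat V/V}\le1+2\epsilon\tau$. Proposition 1 then gives $1-\varphi\le C\epsilon^2$. Hence $E_\theta\varphi\ge1-C\epsilon^2$, which proves (7).

*Near alternatives, $\tau\le\Lambda$.* Now $b\Delta=\tau\epsilon V\le V/2$, so (8) gives
$$\sigma^2\ge V/(2b)\ge 1/(2\epsilon^2). \tag{10}$$
Let $Z_3=(S-\mu)/\sigma$, and define
$$|Z|=|Z_1|+|Z_2|+|Z_3|,\qquad \Xi=1+\tau^2+|Z|^2,\qquad \mathcal G=\{|Z|\le5\Lambda\}.$$
Note that $|W|\le|Z|$. Let $Q$ be the null law with parameter $(p_1',p_2',k)$, where
$$
p_j'=p_j+h\,\frac{m_j}{n_j}\,p_j(1-p_j),\qquad h=\Delta/V .
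$$
These are probabilities because $hb=\tau\epsilon<1$. Appendix B shows that $P(\mathcal G^c)+Q(\mathcal G^c)\le C\epsilon^2$, that the two mass functions vanish at the same points of $\mathcal G$, and that elsewhere on $\mathcal G$
$$
\log(P/Q)=\tau W+\tau^2/2+O(\tau\epsilon\,\Xi). \tag{11}
$$

Put $c=e^{\tau z-\tau^2/2}\le e^{z^2/2}$ and $\Omega=W+\tau-z$. Then (11) reads
$$\log\frac{P}{cQ}=\tau\{\Omega+O(\epsilon\Xi)\}.$$
Theorem 1 gives $E_Q\psi\le\alpha=E_Q\varphi$. Therefore
$$
E_P\psi-E_P\varphi\le\sum_{x,s}(\psi-\varphi)(P-cQ). \tag{12}
$$
The points outside $\mathcal G$ contribute $O(\epsilon^2)$. On $\mathcal G$ we have $\hat V\ge V/4$ and $(1+\tau)\epsilon\Xi\le C\epsilon^{1/4}$. We split $\mathcal G$ into three parts, using a large constant $C_1$.

- If $\Omega\ge C_1\epsilon\Xi$, then $P\ge cQ$. By (8) and Proposition 1, $1-\varphi\le C\epsilon^2$. These points contribute $O(\epsilon^2)$.
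- If $\Omega\le-C_1\epsilon\Xi$, then likewise $P\le cQ$ and $\varphi\le C\epsilon^2$. These points also contribute $O(\epsilon^2)$.
- If $|\Omega|<C_1\epsilon\Xi$, then $|P-cQ|\le C\tau\epsilon\Xi P$. Here $|\Omega|\le1$, and so $\tau\le C(1+|Z|)$.

The third part thus contributes at most
$$
C\epsilon\,E_P\Big[(1+|Z|)^3\,1\{|\Omega|\le C\epsilon(1+|Z|)^2\}\Big]. \tag{13}
$$

To bound (13), reweight $P$ by $e^{\pm Z_j}$. The individual test results remain independent, and by (10) their variances change by a factor $1+O(\epsilon)$. So $W$ is still a sum of independent terms of range at most $\epsilon$, with variance at least $1/2$. Under the reweighted law, the Berry–Esseen theorem bounds the probability of $|\Omega|\le\epsilon u$ by $C\epsilon(1+u)$. Together with (9), this gives
$$
P(|Z|\ge l,\ |\Omega|\le\epsilon u)\le e^{-l/3}\sum_{j,\pm}E_P\big[e^{\pm Z_j}1\{|\Omega|\le\epsilon u\}\big]\le Ce^{-l/3}\epsilon(1+u).
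$$
Summing over the shells $l\le|Z|<l+1$ shows that (13) is $O(\epsilon^2)$. ∎

One would like to remove the error term in (7). The following theorem, proved in Appendix C, shows that no test can even reduce its order uniformly.

**Theorem 3 (The order is sharp).** *For each $\alpha\in(0,1)$ there is $c_\alpha>0$ such that the following holds for $n_2=2$, $k=1$, every large $N$, and $n_1$ large enough given $N$. For every level-$\alpha$ test $\psi$ of $k$, there are a parameter $\theta$ with $\Delta>0$ and $b^2/V\asymp1/N$, and a level-$\alpha$ test $\psi'$ of $k$, such that*
$$E_\theta\psi'\ge E_\theta\psi+c_\alpha\, b^2/V .$$

### 3.3 Concrete procedure and remarks

**Procedure 1.**

1. Observe $(X_1,X_2,S)$ and draw one uniform number $U$.
2. For $k=0,\dots,N$, evaluate (2) with $m=(N-k,k)$ at levels $\alpha/2$ and $1-\alpha/2$.
3. Report the values $k/N$ for which $k$ satisfies (4).

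**Remark 3.1 (Accuracy).** Let $[L_0,L_1]$ be any confidence interval for $K$ whose two error probabilities are each at most $\alpha/2$ throughout model (1). Suppose that $q>p$. Applying Theorem 2 to the tests $1\{L_0>k\}$ and $1\{L_1<k\}$ gives
$$
P_\theta(k\in\widehat{\mathcal K})\le C_{\alpha/2}\frac{b^2}{V}+\begin{cases}P_\theta(L_0\le k),&k<K,\\ P_\theta(L_1\ge k),&k>K.\end{cases}
$$

**Remark 3.2 (Randomization).** Exact coverage needs randomization, because the data are discrete. For a nonrandomized version, fix $\kappa\in(0,1)$ and exclude $k$ when $\varphi_{k,\kappa\alpha/2}\ge\kappa$ or $1-\varphi_{k,1-\kappa\alpha/2}\ge\kappa$. By Markov's inequality and Theorem 1, this set has coverage at least $1-\alpha$.

**Remark 3.3 (Identification).** Neither Theorem 1 nor Theorem 2 requires $p$ and $q$ to be separated from each other or from 0 and 1. The set (4) may be empty or disconnected. Any interval containing it has coverage at least $1-\alpha$.

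### 3.4 Comparison to other methods

Theorem 1 replaces the coverage inequality of Toulis (2020) by an equality for prevalence itself. It also removes his assumption that the truth lies on a grid, and weakens independence to (E). Unlike his method, ours gives no joint region for $(p,q,\pi)$, and it requires both validation samples to be nonempty.

The closest construction is that of Zhu and Duchi (2026, Section 4), who test the mean of one sample of nonnegative variables. They introduce a leave-one-out multiplier that is the minimum of two weighted integrals, and they establish validity by differentiating in $\alpha$. Both devices appear above. A minimum of two leave-one-out bets also yields the randomized binomial test in *Leave-One-Out Testing by Betting* (2026). What is new here is the treatment of several groups whose contributions to $S$ are unobserved. This requires the polynomials $H_j$ and the association argument, and it yields exact size in the presence of nuisance parameters.

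Identity (6) is of the exchangeable-pair type of Stein (1986). The classical example of exact size by randomization is Tocher's (1950) version of Fisher's test, which conditions on an observed sufficient statistic. For $0<k<N$, the group totals that would play this role are latent.

The principle behind (12), that a small displacement of an exact test's boundary has a quadratic cost, is familiar from higher-order asymptotics (Bickel et al., 1981). Theorem 2 makes it nonasymptotic and uniform in this model.

## 4 Application

Consider first a large study. Fix $p\ne q$ in $(0,1)$, and suppose that $n_1/N$ and $n_2/N$ have positive finite limits and that $K/N$ has a limit in $(0,1)$. Then $b$ is bounded and $V\asymp N$, so the loss in (7) is $O(1/N)$.

With probability tending to one, $0<X_j<n_j$ for both groups. Proposition 1 then places $\widehat{\mathcal K}$ between the two Fieller-type sets
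$$\Big\{k:\ |D|\le z_{\alpha/2}\sqrt{\hat V}\pm Cb\Big\}.$$
The statistic $D$ is linear in $k$ with slope $\hat p_1-\hat p_2$, and $\hat V=O(N)$. So every retained $k$ is within $O_P(\sqrt N)$ of $K$. In that range $\hat V/V_K\to1$ in probability, where $V_K$ is the value of $V$ at $k=K$. Hence
$$
|\widehat{\mathcal K}|=\{2z_{\alpha/2}+o_P(1)\}\,\frac{\sqrt{V_K}}{|q-p|}.
$$
For comparison, projecting a three-dimensional Gaussian 95% region replaces $1.96$ by $\sqrt{\chi^2_{3,0.95}}\approx2.80$, which is 43% larger.

The studies analyzed by Toulis (2020) are far from this limit. His validation data are $(n_1,n_2)=(401,197)$ and $(X_1,X_2)=(2,178)$. At the value of $k$ that makes $D$ closest to zero, $b^2/\hat V$ is about $0.55$ in Santa Clara ($N=3330$, $S=50$) and about $0.24$ in New York ($N=3000$, $S=420$). Theorem 1 applies exactly to these designs. We have not evaluated $C_\alpha$, so we make no numerical claim about power for them.

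## 5 Discussion

### 5.1 Computation

The beta integral gives, for $t>|y|$,
$$
A(y,t)=\sum_{0\le i\le y}\frac{|i|!}{(t)_{|i|+1}}\prod_j\binom{M_j}{i_j}\frac{(y_j)_{i_j}}{(n_j-1)_{i_j}} . \tag{14}
$$
For $J=2$, each $k$ requires at most eight such sums. Each has at most $n_1n_2$ positive terms and does not depend on $\alpha$. Procedure 1 therefore takes $O(Nn_1n_2)$ arithmetic operations and no simulation.

### 5.2 Extrapolation to the general population

Let $X_j\sim\mathrm{Bin}(n_j,p_j)$ be independent. Consider the hypothesis $\sum\omega_jp_j=s$, for given weights $\omega_j\ge0$ and a given $s\in(0,\sum\omega_j)$. Define
$$
A^\infty(y,s)=\sum_{0\le i\le y}\frac{|i|!}{s^{|i|+1}}\prod_j\frac{\omega_j^{i_j}}{i_j!}\frac{(y_j)_{i_j}}{(n_j-1)_{i_j}},\qquad \bar A^\infty(y,s)=A^\infty\Big(n-\mathbf 1-y,\sum\omega_j-s\Big),
$$
and
$$
\varphi^\infty_\alpha(x)=\alpha+\mathbb E\big[(s-\omega\cdot\xi)\min\{(1-\alpha)A^\infty,\alpha\bar A^\infty\}(x-\xi,s)\big].
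$$

**Theorem 4.** *The map $\alpha\mapsto\varphi^\infty_\alpha(x)$ is a distribution function on $[0,1]$, and $E\varphi^\infty_\alpha=\alpha$ whenever $\sum\omega_jp_j=s$. If all $n_j\ge2$ and $\sum\omega_jp_j\le s$, then every level-$\alpha$ test $\psi$ of this hypothesis satisfies*
$$E\psi\le E\varphi^\infty_\alpha+C(\alpha,J)\,b^2/V,$$
*where now $b=\max\omega_j/n_j$ and $V=\sum\omega_j^2p_j(1-p_j)/n_j$.*

*Proof.* Take $m_j=\lfloor L\omega_j\rfloor$ and let $L\to\infty$. If $s_L/L\to s$, then (14) gives $LA\to A^\infty$ and $L\bar A\to\bar A^\infty$. Hence $\varphi_\alpha(x,s_L)\to\varphi_\alpha^\infty(x)$, and the conclusion of Lemma 2 passes to the limit.

Under the null hypothesis, take $S_L\sim\sum\mathrm{Bin}(m_j,p_j)$ independent of $X$. Then $S_L/L\to s$ in probability. Theorem 1 and bounded convergence give $E\varphi_\alpha^\infty=\alpha$.

Proposition 1 also passes to the limit, since $D/L$, $\hat V/L^2$ and $b/L$ converge. Now repeat the proof of Theorem 2, with $m_j$ replaced by $\omega_j$, with $S$ replaced by the constant $s$, and with $\Delta=s-\sum\omega_jp_j$. The variables $Z_1,\dots,Z_J$ come from the $J$ binomial samples, and $\mathcal G=\{|Z|\le(J+2)\Lambda\}$. The main-study term and (10) are no longer needed. The second bound in (8) follows from $|\hat V-V|\le b\sqrt V|Z|$. The shifted law is null because $\sum\omega_jp_j'=\sum\omega_jp_j+hV=s$, and (11) follows by summing (17) over $j$. The remaining steps are unchanged. ∎

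Suppose that the main study is a random sample from a population with prevalence $\pi$, as in DiCiccio et al. (2022). Then $X_3=N-S$ is binomial with success probability $p_3=1-\pi q-(1-\pi)p$. To test $\pi=\pi_0$, take $\omega=(1-\pi_0,\pi_0,1)$ and $s=1$. Inverting as in (4) gives a confidence set for $\pi$ with exact coverage.

Exact coverage also holds for a stratified survey with known population shares. The count of negatives in each stratum then forms its own group, weighted by that stratum's share.

## 6 Concluding Remarks

Prevalence can be estimated with exact coverage even when the error rates of the test are unknown. The loss of power against all valid competitors is $O(b^2/V)$, and no procedure has a uniformly smaller order of loss. Theorem 3 establishes this with one family of designs, so smaller losses may be possible in particular designs. Explicit constants in Theorem 2, and a numerical study at small counts, remain to be obtained.

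## Appendix A. Proof of Proposition 1

By (3), it suffices to prove the first implication. By continuity in $s$, after increasing $C$, we may assume $0<s<N$. Write $z=z_\alpha$.

**Step 1: one group.** Drop the group index, except on the corresponding summand $\hat V_j$ of $\hat V$. Let $y=x-\xi$, write $H=\sum h_iv^i$, and put $\gamma=H'/H$. Let $I$ have probabilities $h_iv^i/H$, so that $EI=v\gamma$. The coefficients satisfy
$$(i+1)(n-1-i)h_{i+1}=(M-i)(y-i)h_i,\qquad 0\le i\le y,\quad h_{y+1}=0.$$
For $r\in\{n-1,n\}$, put
$$\rho_r=y/r,\qquad \kappa_r=(M-r)(1-\rho_r)/r,\qquad V_r=M\rho_r\kappa_r.$$
For real $i<r$,
$$
g_r(i):=\frac{(M-i)(y-i)}{r-i}=M\rho_r-(1+\kappa_r)i-\frac{\kappa_ri^2}{r-i}.
$$
Since $|\rho_r-\hat p|\le1/n$ and $n\ge2$, we have
$$|M\rho_r-M\hat p|\le b,\qquad V_{n-1}\ge\hat V_j-b^2,\qquad V_n\le\hat V_j+b^2,\qquad 1+\kappa_{n-1}\le2b.$$

The recurrence gives
$$\gamma=E[g_{n-1}(I)1\{I<y\}]\le M\rho_{n-1}-(1+\kappa_{n-1})v\gamma.$$
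Here the linear upper bound is nonnegative at $I=y$, including when $y=n-1$. Solving for $\gamma$,
$$
(1+v)\gamma\le M\rho_{n-1}-\frac{V_{n-1}\,v}{1+(1+\kappa_{n-1})v}\le M\hat p+2b-\frac{\hat V_j\,v}{1+2bv}. \tag{15}
$$

The recurrence also gives $E[I(n-I)]=vE[(M-I)(y-I)]$. Jensen's inequality on both sides yields $\gamma\ge g_n(v\gamma)$. Suppose that $bv\le1/4$. Then $v\gamma\le vM\rho_{n-1}\le2vM\rho_n\le n/2$, so the quadratic term in $g_n(v\gamma)$ is at most $8bV_nv^2$ in absolute value. Solving for $\gamma$ again,
$$
(1+v)\gamma\ge M\rho_n-V_nv(1+8bv)\ge M\hat p-2b-\hat V_j\,v(1+8bv). \tag{16}
$$

**Step 2: envelopes.** Put $u=\log(1+v)$. Then $a=\int_0^\infty L(u)\,du$, where $L=(1+v)^{-t}\prod H_j$, and
$$L(0)=1,\qquad (\log L)'=-t+\sum_j(1+v)\gamma_j,\qquad \sum_jM_j\hat p_j-t=-D.$$
We have $v\ge u$ always. For $u\le1/(8b)$ we also have $bv\le1/4$ and $v(1+8bv)\le u(1+12bu)$. Integrating (15) and (16) therefore gives
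$$
L(u)\le L^+(u;D):=\exp\Big\{-(D-2Jb)u-\hat V\int_0^u\frac{u'\,du'}{1+2bu'}\Big\},\qquad u\ge0,
$$
$$
L(u)\ge L^-(u;D):=\exp\big\{-(D+2Jb)u-\hat V(u^2/2+4bu^3)\big\},\qquad u\le1/(8b).
$$
Let $I^\pm(D)$ be the integrals of $L^\pm$ over these ranges. Both decrease in $D$. For every $\xi$ we have $a\le I^+(D)$ and, by symmetry, $\bar a\ge I^-(-D)$.

**Step 3: the minimum.** We show that $(1-\alpha)I^+(D)\le\alpha I^-(-D)$ when $D\ge z\sqrt{\hat V}+Cb$.

First suppose that $\delta=b/\sqrt{\hat V}$ is small. Write $D=\zeta\sqrt{\hat V}$ and $u=r/\sqrt{\hat V}$, and use
$$\max\{r-2\delta r^2,\ \tfrac13\min(r,1/\delta)\}\le\frac r{1+2\delta r}\le r.$$
For $|\zeta|\le|z|+1$, the exponents of $L^\pm$ differ from $-\zeta r-r^2/2$ by $O\{\delta(r+r^3)\}$, and all three exponentials are $O(e^{-r})$. Hence, with $\phi$ the standard normal density,
$$
\sqrt{\hat V}\,I^\pm(D)=\int_0^\infty e^{-\zeta r-r^2/2}dr+O(\delta)=\frac{1-\Phi(\zeta)}{\phi(\zeta)}+O(\delta).
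$$
It follows that
$$
\sqrt{\hat V}\,\{(1-\alpha)I^+(D)-\alpha I^-(-D)\}=\frac{1-\Phi(\zeta)-\alpha}{\phi(\zeta)}+O(\delta).
$$
Choose $C_1$ large, and then $\delta_0\le\min\{1/C_1,1/(4J)\}$ small. For $\delta\le\delta_0$, the last expression is negative at $\zeta=z+C_1\delta$. By monotonicity, the desired inequality holds for all larger $\zeta$.

Next suppose that $\sqrt{\hat V}<b/\delta_0$. By taking $C$ large we can ensure $D\ge C_2b$ for any prescribed $C_2\ge1/\delta_0$. Then $I^+(D)\le1/\{(C_2-2J)b\}$, whereas $I^-(-D)\ge c/b$ with $c>0$ independent of $C_2$. The inequality again follows.

Thus $\lambda_\alpha=(1-\alpha)a$ for every $\xi$, and Lemma 1 gives $1-\varphi_\alpha=(1-\alpha)R$. This is zero if every $x_j<n_j$.

**Step 4: the remainder.** Put $\varsigma^2=D^2+\hat V$. Under the hypothesis of the proposition,
$$L^+(u;D)\le Ce^{-c\varsigma u}.$$
If $D\ge\max\{4Jb,\sqrt{\hat V}\}$, this follows from $L^+\le e^{-Du/2}$. Otherwise $\delta\le\delta_0$ and $z\le\zeta\le1$, and it follows from the $O(e^{-r})$ bound in Step 3.

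Suppose that $x_j=n_j$, so that $\hat p_j=1$ and $\hat V_j=0$. Applying (15) to the other groups gives
$$(1+v)^{M_j-t}\prod_{l\ne j}G_l(v)\le L^+(u;D).$$
The remaining factor in the $j$th term of $R$ is $n_j\binom{M_j}{n_j}v^{n_j-1}(1+v)^{-M_j-1}$. This is the density of a variable $v^*$ such that $v^*/(1+v^*)$ is the $n_j$th smallest of $M_j$ independent uniforms. For $u^*=\log(1+v^*)$, a union bound and $n_j\ge2$ give
$$P(u^*\le u)\le\min\Big\{1,\binom{M_j}{n_j}u^{n_j}\Big\}\le\min\{1,(3bu)^{n_j}\}\le(3bu)^2.$$
The $j$th term of $R$ is therefore at most $C\,Ee^{-c\varsigma u^*}\le C'b^2/\varsigma^2$. ∎

## Appendix B. The likelihood ratio in Theorem 2

**Lemma 3.** *Let $f$ be the mass function of a sum of independent Bernoulli$(r_i)$ variables, with mean $\mu$ and variance $\sigma^2$. If $s$ is an integer with $|s-\mu|+1\le\sigma^2/4$, then $f(s)>0$ and*
$$
\frac{\partial\log f(s)}{\partial r_i}=\frac{s-\mu}{\sigma^2}+O\Big(\frac1{\sigma^2}+\frac{(s-\mu)^2}{\sigma^4}\Big),
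$$
*with an absolute implied constant.*

*Proof.* We use Darroch's (1964) theorem: a sum of independent Bernoulli variables is unimodal, and its modes are at distance less than one from its mean.

Reweighting $f(s)$ by $e^{\eta s}$ gives another such sum. The derivative of its mean in $\eta$ is its variance, which lies between $\sigma^2e^{-|\eta|}$ and $\sigma^2e^{|\eta|}$. So for $|u-\mu|\le\sigma^2/4$ there is a tilt with mean $u$, given by
$$\eta(u)=(u-\mu)/\sigma^2+O\{(u-\mu)^2/\sigma^4\}.$$
In particular $s$ lies in the support, which is an interval of integers.

Let $f_i$ be the mass function with trial $i$ removed. Its mean is at least $s$ under the tilt $\eta(s+1)$, and at most $s-1$ under the tilt $\eta(s-1)$. By Darroch's theorem,
$$e^{\eta(s-1)}f_i(s)\le f_i(s-1)\le e^{\eta(s+1)}f_i(s).$$
Put $\rho=f_i(s-1)/f_i(s)$. Since $f(s)=(1-r_i)f_i(s)+r_if_i(s-1)$, the derivative in question equals
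$$\frac{\rho-1}{1-r_i+r_i\rho}=\log\rho+O(\log^2\rho).$$
The bounds on $\rho$ complete the proof. ∎

We now use the notation of the near-alternative case. Put $v_j=m_j^2p_j(1-p_j)/n_j$, so that $V=\sigma^2+v_1+v_2$.

**Controls.** Put $\delta_j=hm_j/n_j\le\tau\epsilon$. Then $p_j'=p_j\{1+\delta_j(1-p_j)\}$ and $1-p_j'=(1-p_j)(1-\delta_jp_j)$, so $X_j$ has the same support under $P$ and $Q$. Expanding the logarithms around $x_j=n_jp_j$ gives
$$
\log\frac{P(x_j)}{Q(x_j)}=\tfrac12h^2v_j\{1+O(\tau\epsilon)\}-\tau Z_j\{1+O(\tau\epsilon)\}. \tag{17}
$$

**Main study.** Under $Q$, the mean of $S$ is
$$\mu-\Delta+h(v_1+v_2)=\mu-h\sigma^2.$$
Interpolate the $N$ success probabilities linearly from $P$ at $u=0$ to $Q$ at $u=1$, changing the status of only $|K-k|$ people. Their total absolute change is at most $\Delta+h(v_1+v_2)\le2\Delta$. By (10), $\Delta/\sigma^2\le2\tau\epsilon$. Along the path, the mean and variance are therefore
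$$\mu_u=\mu-uh\sigma^2,\qquad \sigma_u^2=\sigma^2\{1+O(\tau\epsilon)\}.$$
Moreover $(s-\mu_u)/\sigma=Z_3+uh\sigma$ and $h\sigma\le\tau$. On $\mathcal G$ this standardized deviation is $O(\epsilon^{-1/4})$, so by (10) Lemma 3 applies along the whole path. Integrating over $u$ gives
$$
\log\frac{P(s)}{Q(s)}=h\sigma Z_3+\tfrac12h^2\sigma^2+O\{\tau\epsilon(1+\tau^2+Z_3^2)\}.
$$
Adding (17) proves (11), because $h\sigma Z_3-\tau(Z_1+Z_2)=\tau W$ and $h^2V=\tau^2$.

Finally, under both $P$ and $Q$, each of $Z_1,Z_2,Z_3$ has variance at most 2 and mean at most $\tau\le\Lambda$ in absolute value. By (9), $\mathcal G^c$ has probability $O(e^{-2\Lambda/3})=O(\epsilon^2)$ under either law. ∎

## Appendix C. Proof of Theorem 3

We first treat $p$ as known. The data are then $(X_2,S)$. Under the null $k=1$,
$$X_2\sim\mathrm{Bin}(2,q),\qquad S=B+\mathrm{Bernoulli}(q),\qquad B\sim\mathrm{Bin}(N-1,p).$$
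Constants below depend only on $\alpha$, and $N$ is large.

**A valid test.** Write $f_l=P(B=l)$ and $\rho=f_{l-1}/f_l$. The test
$$\psi_1=1\big\{S\ge l+1\{X_2=2\}\big\}$$
has null rejection probability
$$
g(q)=P(B\ge l)+f_l\{q(1-q)+(\rho-1)(q-q^3)\}.
$$
Its maximum over $q$ is continuous in $p$ and lies between $P(B\ge l)$ and $P(B\ge l-1)$. Put
$$C_0=3|z_\alpha|+10,\qquad p_0=\tfrac12-\frac{C_0+2}{\sqrt N},\qquad l=\big\lceil Np_0+z_\alpha\sqrt N/2\big\rceil.$$
By the central limit theorem and the intermediate value theorem, some $p$ with $|p-p_0|\le N^{-1/2}$ makes $\max_qg(q)=\alpha$. For this $p$,
$$|\rho-1|=\frac{|l-Np|}{(N-l)p}\le \frac{C_0}{\sqrt N}.$$
The maximizer $q^*$ is interior, and $g'(q^*)=0$ gives $|q^*-1/2|\le|\rho-1|$. Hence $q^*-p$ is positive and of order $N^{-1/2}$. Let $Q$ be the null law at $q^*$.

**First alternative.** Define $h\asymp N^{-1/2}$ and $q_1$ by
$$h=\tfrac23(\operatorname{logit}q^*-\operatorname{logit}p),\qquad \operatorname{logit}q_1=\operatorname{logit}p+h.$$
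Let $P_1$ be the law at $\theta_1=(p,q_1,N)$. At $(X_2,S)=(y,s)$, direct calculation gives
$$
\frac{P_1}{Q}=c\,\exp\Big\{h\Big(s-\frac y2-l+\frac34\Big)\Big\}\frac{r(l)}{r(s)},\qquad r(s)=\frac sN\frac{q^*}p+\Big(1-\frac sN\Big)\frac{1-q^*}{1-p}.
$$
The constant $c$ satisfies
$$\log c=hl-N\log(1-p+pe^h)+o(1)=O(1).$$
The quantity $s-y/2-l+3/4$ is positive exactly when $\psi_1=1$, and its absolute value is at least $\max\{1/4,|s-l|-1\}$. Also $\log\{r(s)/r(l)\}=O(|s-l|N^{-3/2})$. Hence $\log(P_1/cQ)$ has the sign of $2\psi_1-1$ and absolute value at least $h/8$.

Since $E_Q\psi_1=\alpha$, every level-$\alpha$ test $\psi$ satisfies
$$
E_{\theta_1}\psi_1-E_{\theta_1}\psi\ \ge\ \sum|\psi_1-\psi|\,|P_1-cQ|\ \ge\ c_1N^{-1/2}\,E_Q|\psi_1-\psi| . \tag{18}
$$

**Second alternative.** Let $P_2$ be the law at $\theta_2=(p,1,2)$. Under $P_2$ we have $X_2=2$ and $S=2+\mathrm{Bin}(N-2,p)$, so $P_2\le Q/(pq^{*3})$ pointwise. Put $\kappa=\{\alpha-P(B\ge l)\}/f_{l-1}$, which tends to $1/4$, and
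$$\psi_2=\psi_1\,1\{X_2=2\}+\kappa\,1\{X_2=2,\ S=l\}.$$
The null rejection probability of $\psi_2$ is largest at $q=1$, where it equals $\alpha$. Moreover
$$E_{\theta_2}(\psi_2-\psi_1)=\kappa P_2(S=l)\ge c_2N^{-1/2}.$$
Consequently
$$
E_{\theta_2}\psi_2-E_{\theta_2}\psi\ \ge\ c_2N^{-1/2}-C\,E_Q|\psi_1-\psi| . \tag{19}
$$
According to whether $E_Q|\psi_1-\psi|$ exceeds $c_2N^{-1/2}/(2C)$ or not, (18) or (19) gives a loss of at least $c_3/N$.

**Unknown $p$.** Averaging a level-$\alpha$ test over $X_1\sim\mathrm{Bin}(n_1,p)$ gives a level-$\alpha$ test for the known-$p$ problem, with the same power at $\theta_1$ and $\theta_2$.

Conversely, put $\eta=c_3/(4N)$ and
$$\psi_i'=(1-\eta)\,\psi_i\,1\{|X_1/n_1-p|\le n_1^{-1/3}\},\qquad i=1,2.$$
At a false positive rate within $2n_1^{-1/3}$ of $p$, the null rejection probability of $\psi_i'$ is at most $(1-\eta)\alpha+2Nn_1^{-1/3}$. At any other rate it is at most $n_1^{-1/3}/4$, by Chebyshev's inequality. For large $n_1$, the test $\psi_i'$ therefore has level $\alpha$, and its power at $\theta_i$ is within $2\eta$ of that of $\psi_i$.

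A loss of at least $c_3/(2N)$ thus remains at $\theta_1$ or $\theta_2$. Taking also $n_1\ge N^2$ gives $b=3/2$ and $V\sim N/4$ at both parameters, and both have $\Delta>0$. ∎
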